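# Successor search takes constant time on every Markov source

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the event-graph model of Chazelle and Mulzer, each node of a graph carries an insertion, a deletion or a query, and a walk generates the requests. They asked whether constant time per step is possible in small space, and achieved it for successor queries under a random walk on a cycle. We achieve it for successor queries under the random walk on every graph, and more generally under every finite Markov chain. One linear-space data structure, which knows nothing about the chain, serves $m$ requests from any $n$-state chain in expected time $O(m+n\log^{O(1)}n)$. We also answer their question about adversarial walks: on paths and cycles, linear space suffices for constant expected amortized time.

## 1. Introduction

A *source* has $n$ states. Each state $s$ carries a fixed request on a set $X$: insert$(x_s)$, delete$(x_s)$ or successor$(x_s)$. The query successor$(y)$ returns $\min\{x\in X:x\ge y\}$, or $\infty$ if there is no such key. Inserting a present key or deleting an absent one leaves $X$ unchanged. At each step the data structure is shown the current state and must serve its request.

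In a *Markov source*, the states follow a time-homogeneous Markov chain. The random walk on an event graph [5] is a special case.

We take keys from $\{0,\dots,n-1\}$. Arbitrary ordered labels reduce to this case by sorting once. The machine is a word RAM with $w\ge\log n$ bits per word, multiplication and random bits.

### Previous results

Van Emde Boas trees [6] use $O(n)$ space and $O(\log\log n)$ time per request. For arbitrary request sequences and $w=\Theta(\log n)$, Pătraşcu and Thorup showed that this time per operation is optimal, even with randomization [10].

On an event graph one can instead precompute all pairs $(s,X)$, which form the *decorated graph*. This gives constant time in exponential space. The main question of Chazelle and Mulzer [5] is whether this table can be "compressed with no loss of performance". They proved two results, both for cycles:

- For a random walk, $O(n)$ space and constant expected time suffice.
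- For an adversarial walk, $O(n^{1+\delta})$ space and constant time suffice, for any fixed $\delta>0$.

They left open other graph classes, such as trees and planar graphs. They also asked whether van Emde Boas trees can be beaten in linear space for an adversarial walk on a path.

I know of no later progress on either question. Their method uses range successor queries, for which the near-linear-space structures [9, 13] are no faster than $\log\log n$. Constant time is known in a different model, with independent keys from a suitably smooth distribution on a large universe and uniformly random deletions [2, 3].

### New results

**Theorem 1.** There is a data structure, depending only on $n$, that uses $O(n)$ words and always answers correctly, with the following guarantee. For every $n$-state Markov source, start state, initial set and $m$, the first $m$ steps take expected total time
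$$O(m+n\log^{15}n),$$
including initialization. For each fixed $a$, with probability at least $1-n^{-a}$, the total time is $O(m+n\log^{17}n)$ for all $m$ simultaneously.

There is no assumption on degrees, reversibility, irreducibility or mixing time. The structure never sees the edges or the transition probabilities.

**Theorem 2.** For a labelled path or cycle with $n$ nodes, there is an always-correct data structure with $O(n)$ words and $O(n\log^2n)$ expected preprocessing time that serves the first $m$ steps of any walk in expected time $O(m)$.

In Theorem 2 the walk may depend on the answers, but not on the structure's random bits.

**Corollary 3.** Suppose the keys are points in a Euclidean space of fixed dimension, given in advance, and queries ask for a $(1+\delta)$-approximate nearest neighbor, for fixed $0<\delta<1$. Then the bounds of Theorems 1 and 2 still hold.

Theorem 1 does not extend to adversarial walks on all graphs, since a walk on a star can produce any request sequence. The additive term reflects the fact that any sequence of $n$ requests is itself an $n$-state Markov source. I have not optimized its exponent. Both theorems are randomized and amortized, whereas the $O(n^{1+\delta})$-space structure of [5] is deterministic and worst-case.

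### The idea

Random sampling reduces the problem to finding the deepest nonempty node on a root-to-leaf path of a rarely updated trie. Van Emde Boas trees binary-search this path. We instead jump along it, guided by the ages of the keys we meet. For each time scale, each state learns the first node on its path that is unlikely to have been updated on that scale. All of this advice fits in $O(1)$ words per state.

Two properties of Markov chains make the search fast.

1. A state holds only $\log n$ bits. Hence, given the present state, well-separated time scales of the past are nearly independent. This bounds the number of jumps.
2. Given the present state, past and future are independent. This shows that the last step of the search can almost always be answered from a cache.

The trie with buckets follows Willard [12], and geometric time scales recall the epochs of Fredman and Saks [7]. Training on the input is the idea of self-improving algorithms [1]. Lemma 7 uses a telescoping argument for mutual information of the kind used for prediction in [11].

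## 2. Reduction to a search in a trie

Assume that $n$ is larger than a suitable constant, and put
$$H=\lceil\log_2(n+1)\rceil,\qquad T=nH^{15},\qquad \varepsilon=H^{-20},\qquad M=H^5,\qquad L_j=M^j .$$
Let $k$ be the least integer with $L_{k-1}\ge T$. Then $k=O(H/\log H)$, so we may assume $k+1\le H$. An array of $k+1$ numbers, each at most $H^{O(1)}$, fits in $O(1)$ words with constant-time access. For $1\le a\le T$ we can compute $\lfloor\log_M a\rfloor$ in constant time, using the most significant bit of $a$ [8] and a small table.

We use one substantial black box.

**Dynamic fusion trees [10].** A set of $b$ word-sized integers can be maintained in $O(b)$ words, with insertion, deletion and successor in $O(1+\log b/\log w)$ time.

### Rounds, samples and buckets

We work in *rounds* of $T$ steps and rebuild everything between rounds. Within a round, times are $0,\dots,T-1$. Statements about time $t$ refer to the moment before its request is executed.

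At the start of a round, form a set $K$ by including each key independently with probability $\varepsilon$. Add a permanent sentinel $2^H-1$ to $X$, representing $\infty$. Let $Y$ consist of $X\cap K$ and the sentinel.

The *trie* is the complete binary tree on $\{0,\dots,2^H-1\}$. We identify each node with its set of leaves. An insertion or deletion with key in $K$ is a *sampled update*. It *touches* the $H+1$ nodes containing its key, whether or not it changes $X$.

The *stamp* of a key of $Y$ is the time of its latest insert request, or $-\infty$ if it has had none in this round. At time $t$, something that happened at time $t'$ has *age* $t-t'$. The age of a key is the age of its stamp.

Each node $v$ stores the minimum and maximum of $Y\cap v$, the minimum and maximum stamp in $Y\cap v$, and the last time $v$ was touched. We keep $Y$ in a sorted doubly linked list. Each $z\in Y$ has a *bucket*, stored as a dynamic fusion tree, containing the keys of $X$ whose successor in $Y$ is $z$.

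For a request with key $y$, let $v_0,\dots,v_H$ be the path from the root to $y$. Let $v_{H+1}=\emptyset$ be a dummy child of $v_H$. Define
$$D=\max\{d: Y\cap v_d\ne\emptyset\}.$$
Scanning the path computes $D$ in $O(H)$ time.

**Lemma 4.** These structures use $O(n)$ words and can be built in $O(nH)$ time. For any request sequence independent of $K$, each request takes $O(1)$ expected time once $D$ is known.

*Proof.* The space and construction bounds are immediate. If $D=H$, then $y\in Y$. Otherwise $Y\cap v_D$ lies in the sibling of $v_{D+1}$. The successor of $y$ in $Y$ is then either the minimum of $Y\cap v_D$ or the list successor of its maximum. So we find the bucket of $y$ in constant time.

A request that is not a sampled update needs one bucket operation. A sampled update needs $O(H)$ work in the trie and may split a bucket or merge two, which we do by rebuilding.

Let $b$ be the number of keys of $X$ strictly between the nearest keys of $Y$ strictly below and strictly above $y$. If there is no key below, use $-\infty$. The buckets involved have size at most $b+2$.

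The variable $b$ is independent of whether $y\in K$. It is dominated by one plus two geometric variables of mean $1/\varepsilon$, so $\mathbb E b^2=O(\varepsilon^{-2})$. Since $\log(1/\varepsilon)=O(\log w)$, a bucket operation costs $O(1+\varepsilon b)$. The expected cost is therefore
$$O\big(\mathbb E[1+\varepsilon b]\big)+\varepsilon\cdot O\big(H+\mathbb E[(b+2)(1+\varepsilon b)]\big)=O(1).\qquad\square$$

### Cursors

A *cursor* has a base node $v$ and a period $L$. It stores a time $\tau$ and a pointer to an ancestor of $v$, where a node counts as its own ancestor. A call at time $t$ does the following.

1. If this is the first call, or if $t-\tau\ge L$, *reset*: set $\tau=t$ and point to $v$.
2. Move the pointer up until its node contains a key of $Y$ with stamp less than $\tau$. Return the depth of that node.

**Lemma 5.** The returned node meets $Y$. It is at least as deep as every ancestor of $v$ that contains a key of $Y$ of age at least $L$. Resets are at least $L$ steps apart. The total cost is $O(1)$ per call plus $O(H)$ per reset.

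*Proof.* Between resets, the set of keys of $Y$ with stamp less than $\tau$ only shrinks. It always contains the sentinel. So each call returns the deepest ancestor of $v$ meeting this set, and the pointer moves at most $H$ times between resets. A key of age at least $L$ has stamp at most $t-L<\tau$, so it belongs to the set. $\square$

For every node $v$ meeting $K$ and every $0\le i\le k$, we allocate a *shared cursor* $(v,L_i)$. If $|K|\le n/H^2$, there are $O(n)$ shared cursors. Otherwise we serve the whole round with a balanced search tree. By Markov's inequality this happens with probability at most $\varepsilon H^2$, so it adds $O(1)$ expected time per step.

It remains to compute $D$ quickly.

## 3. The data structure for Markov sources

### Searching with advice

The *advice* of a state $s$ consists of:

- a horizon $Z$ with $1\le Z\le T$;
- depths $0=h_0\le h_1\le\dots\le h_k\le H+1$;
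- a sorted list $Q\subseteq\{0,\dots,k\}$ containing $0$ and $k$.

The state also has a *private cursor*, based at the leaf $x_s$, with period $Z$. All of this takes $O(1)$ words.

Write $u_j=v_{h_j}$, on the path to $x_s$. A key of $Y$ is *young* if its age is less than $Z$. A node is *clear* if it contains no young key, which can be tested in constant time.

**Search.**

1. Call the private cursor, and let $d$ be its value.
2. Test $u_q$ for $q\in Q$ in decreasing order until one is not clear. If all are clear, return $d$. Otherwise set $j=q$.
3. Let the youngest key in $u_j$ have age in $[L_i,L_{i+1})$. If $i<j$, *abort* and compute $D$ by scanning. Otherwise set $j=i+2$. If $u_j$ is not clear, repeat step 3.
4. Call the shared cursor $(\mathrm{parent}(u_j),L_{j-2})$. Return the maximum of its value and $d$.

In step 3 the key is young, so $i\le k-2$. Thus $j$ strictly increases and stays at most $k$. Apart from cursor movements, a search takes $O(H)$ time in the worst case.

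**The search returns $D$ for any advice.** Both cursor values are at most $D$. If $v_D$ contains a key of $Y$ that is not young, then $d=D$ by Lemma 5.

Otherwise $v_D$ is not clear, and neither is the root $u_0$. So the search either aborts or reaches step 4. In the latter case, let $u$ be the node at which the last execution of step 3 began. Since $u$ meets $Y$, we have $v_D\subseteq u$. Hence all keys of $Y\cap v_D$ have age at least $L_{j-2}$. Since $u_j$ is clear, $v_D$ is an ancestor of its parent. By Lemma 5 the shared cursor returns $D$.

### Learning the advice

Put
$$R=H^4,\qquad N=H^9,\qquad \Phi=H^{14}.$$
Each state divides its own visits in a round into *phases* of $\Phi$ visits, numbered $0,\dots,\Phi-1$. In each phase it learns new advice as follows.

- **Horizon.** Let $\Sigma$ be the time elapsed between visits $0$ and $R$. Set $Z=\min(\Sigma,T)$.
- **Depths.** At each of the $R$ visits $2N,3N,\dots,(R+1)N$, and for each $j$, compute the largest $d$ such that $v_d$ was touched at an age less than $\min(L_j,Z)$. Use $-1$ if there is none. Let $h_j$ be one plus the maximum of these $R$ values.
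- **The list.** Let $c_j$ count at how many of the $R$ visits $(R+2)N,\dots,(2R+1)N$ the node $u_j$ is clear. Then $c_0\le\dots\le c_k$. Let $Q$ consist of $0$, $k$, and every $j<k$ for which $c_j$ has smaller bit length than $c_{j+1}$. The bit length of $0$ is $0$.

Before visit $(2R+2)N$, the state computes $D$ by scanning. From that visit on it uses Search, with a fresh private cursor.

The running maxima and the counters fit in $O(1)$ words. Training and scanning cost $O(RNH)=O(\Phi)$ per phase. Ages are positive, so $h_0=0$. If $h_j\ge1$, the parent of $u_j$ has been touched, so the shared cursor needed in step 4 exists.

## 4. Proof of Theorem 1

We bound the expected cost of computing $D$ during one round. Fix the start state $s_0$, the initial set, and a sample $K$ with $|K|\le n/H^2$. For the analysis, let the chain continue after the round ends.

### Passing to a stationary chain

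**Lemma 6.** At the loss of a factor $4$ in expected cost, we may assume that the chain is irreducible, with a stationary distribution $\pi$ satisfying
$$\mathbb E[\text{number of visits to }s\text{ in the round}]\le 2T\pi(s)\quad\text{for every } s.\tag{1}$$

*Proof.* Let $P$ be the transition matrix, restricted to the states reachable from $s_0$. Modify the chain so that at each step it jumps to $s_0$ with probability $1/T$, and otherwise follows $P$. With probability at least $(1-1/T)^T\ge1/4$ there is no jump in the round. Conditioned on this, the round has its original distribution.

The new chain is irreducible. With $\beta=1-1/T$, its stationary distribution is
$$\pi(s)=\frac1T\sum_{t\ge0}\beta^tP^t(s_0,s).$$
Conditioning on the last jump shows that it is in state $s$ at time $t$ with probability at most $\beta^tP^t(s_0,s)+\pi(s)$. Summing over $t<T$ gives (1). $\square$

The modified chain does not depend on $K$.

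Let $(S_t)_{t\in\mathbb Z}$ be its stationary version. Let $\mu_s$ be the law of the past $(S_t)_{t\le0}$ given $S_0=s$. An *excursion* from $s$ is the trajectory between two consecutive visits to $s$. Under $\mu_s$, the past is a concatenation of independent excursions with the usual forward law. Indeed, the probability that the past ends with a given path from $s$ to $s$ is the product of the transition probabilities along that path.

### Separated time scales are nearly independent

Define
$$\eta(s)=\max_{1\le j\le k}\ \sup_{A,B}\ \big|\mu_s(A\cap B)-\mu_s(A)\mu_s(B)\big|,$$
where $A$ depends only on the states at ages at least $L_j$, and $B$ only on those at ages at most $L_{j-1}$.

**Lemma 7.** $\sum_s\pi(s)\eta(s)\le1/H$.

*Proof.* Let $\varphi(b)=I(S_0;S_b)$ be mutual information in nats, so $0\le\varphi(b)\le\ln n$. Fix $a\ge1$. For $b\ge a$, put $\mathcal F_b=(S_t)_{t\le-b}$ and $\mathcal G=(S_{-a},\dots,S_0)$. By the chain rule and the Markov property,
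$$I(\mathcal F_b;\mathcal G\mid S_0)=I(\mathcal F_b;\mathcal G)-I(\mathcal F_b;S_0)=\varphi(b-a)-\varphi(b).$$
The left side is nonincreasing in $b$, and the right side telescopes over $b=a,2a,\dots,Ma$. Hence
$$I(\mathcal F_{Ma};\mathcal G\mid S_0)\le(\ln n)/M.$$

Take $a=L_{j-1}$. Given $S_0=s$, consider the total variation distance between the joint law of $(\mathcal F_{Ma},\mathcal G)$ and the product of its marginals. By Pinsker's and Jensen's inequalities, its $\pi$-average is at most $\sqrt{(\ln n)/(2M)}\le H^{-2}$. Now sum over the $k\le H$ values of $j$. $\square$

### Good advice gives a short search

Fix a state $s$ and its advice. The young keys and their ages are determined by the requests at ages less than $Z$. So is the course of the search, apart from cursor movements. We may therefore study its cost under $\mu=\mu_s$.

Let $E_j$ be the event that $u_j$ is clear, and put $f_j=\mu(E_j)$. Then $E_0\subseteq\dots\subseteq E_k$. Let Bad be the event that some $u_j$ was touched at an age less than $\min(L_j,Z)$. Consider two conditions on the advice.

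- **(A1)** $\mu(\mathrm{Bad})\le1/H$.
- **(A2)** $\sum_{r\in Q}f_r\le5$. Moreover, if $q<r$ are consecutive in $Q$ and $q<j\le r$, then $f_r\le2f_j+3/H$.

**Lemma 8.** Under (A1) and (A2), the expected cost of Search, excluding cursor movements, is $O(1+H\eta(s))$.

*Proof.* An abort exhibits a young key in $u_j$ of age less than $L_j$, so it implies Bad. Aborts therefore cost $O(1)$ in expectation. Step 2 makes at most $1+\sum_{r\in Q}\mathbf 1[E_r]$ tests, which is at most $6$ in expectation.

For step 3, fix consecutive $q<r$ in $Q$. Whenever $u_q$ is not clear, imagine running the loop of step 3 from level $q$, whether or not step 2 selects $q$. For $j>q$, let $V_j$ be the event that this run takes place and reaches level $j$.

*The event $V_j$ depends only on ages less than $L_{j-1}$.* The run begins with the levels $q=j_0<j_1<\dots<j_p=j$ exactly when the following holds for every $\ell<p$: we have $j_{\ell+1}\ge j_\ell+2$, and the youngest key in $u_{j_\ell}$ is young with age in $[L_{j_{\ell+1}-2},L_{j_{\ell+1}-1})$. These conditions concern only keys of $Y$ of age less than $L_{j-1}$. Those keys and their ages are determined by the requests at ages less than $L_{j-1}$.

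*The event $E_p$ almost depends only on ages at least $L_p$.* Let $E'_p$ be the event that $u_p$ would be clear if all requests at ages less than $L_p$ were ignored. It depends only on ages at least $L_p$, and it agrees with $E_p$ outside Bad.

Put $\gamma=\eta(s)+2/H$. The two observations give
$$|\mu(V_j\cap E_p)-\mu(V_j)f_p|\le\gamma\qquad\text{for all }p\ge j.\tag{2}$$
For $q<j<r$, apply (2) with $p=r$, then (A2), then (2) with $p=j$:
$$\mu(V_j\cap E_r)\le2\mu(V_j)f_j+\gamma+\frac3H\le2\mu(V_j\cap E_j)+3\gamma+\frac3H .$$

The event $V_j\cap E_j$ says that the run stops at level $j$. For $q<j<r$ these events are disjoint and contained in $E_r$. Therefore
$$\sum_{q<j<r}\mu(V_j\cap E_r)\le2f_r+(r-q)\Big(3\gamma+\frac3H\Big).\tag{3}$$

If step 2 selects $k$, the search aborts at once. If it selects $q<k$, then $E_r$ holds for the next element $r$ of $Q$. Each execution of step 3 after the first then begins at a distinct level $j$ for which $V_j$ holds and $u_j$ is not clear. This forces $q<j<r$.

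Summing (3) over consecutive pairs, the expected number of executions of step 3 is at most
$$1+2\sum_{r\in Q}f_r+k\Big(3\gamma+\frac3H\Big)=O(1+H\eta(s)).\qquad\square$$

### Shared cursors are rarely reset

Put $\theta=H^{-6}$. Call a node $v$ *$j$-warm for $s$* if
$$\mu_s(v\text{ was touched at an age less than }L_j)\ge\theta.$$
A call of the shared cursor $(v,L_i)$ at state $s$ is *warm* if $v$ is $(i+2)$-warm for $s$. All shared calls of a state are warm if its advice satisfies a third condition.

- **(A3)** For every $j$ with $h_j\ge1$, the parent of $u_j$ is $j$-warm for $s$.

Let $\lambda$ be the total $\pi$-mass of the states that carry sampled updates. Its expectation over $K$ is at most $\varepsilon$.

**Lemma 9.** The expected number of resets caused by warm calls in a round is $O(n+TH^{18}\lambda)$.

*Proof.* Fix $i\le k-2$. Let $W(t)$ be the number of nodes that are $(i+2)$-warm for at least one of the states visited at times $t,\dots,t+L_i-1$.

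First consider the stationary chain, and fix a node $v$. Let $F_t$ be the event that $t$ is the *last* time in $[0,L_i)$ at which $v$ is $(i+2)$-warm for the current state. This event depends only on $S_t,S_{t+1},\dots$. Given $S_t$, it is therefore independent of the past, and so
$$\Pr\big(F_t\text{ and }v\text{ is touched during }(t-L_{i+2},t)\big)\ge\theta\Pr(F_t).$$
The events $F_t$ are disjoint. Summing over $t$ and then over $v$ gives
$$\theta\,\mathbb E_\pi W(0)\le\mathbb E_\pi\big[\text{number of nodes touched during }(-L_{i+2},L_i)\big]\le2L_{i+2}(H+1)\lambda .$$
Thus $\mathbb E_\pi W(0)=O(H^{17}\lambda L_i)$.

Now consider the actual round. Each cursor of period $L_i$ is reset at most once before time $L_i$. Over all $i$, these early resets number $O(n)$.

A warm reset at a time $t'\ge L_i$ contributes its base node to $W(t)$ for the $L_i$ values $t\in(t'-L_i,t']$. For different resets of one cursor these ranges are disjoint. By the Markov property and (1), the expected number of such resets is at most
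$$\frac1{L_i}\sum_{0\le t<T}\mathbb E W(t)\le\frac{2T}{L_i}\,\mathbb E_\pi W(0)=O(TH^{17}\lambda).$$
Sum over $i$. $\square$

### Training finds good advice

Charge to each phase of a state $s$:

- its training and scanning;
- its searches, excluding cursor movements;
- $O(H)$ for each reset of its private cursor;
- $O(H)$ for each of its searches, if its advice violates (A3).

By Lemma 5, these charges cover all the work of computing $D$, except for $O(H)$ per warm reset.

Let $e_1,\dots,e_\Phi$ be the excursions of the phase, where $e_\ell$ ends at visit $\ell$ and visit $\Phi$ starts the next phase. They are independent and identically distributed. Write $|e_\ell|$ for the length of $e_\ell$.

**Lemma 10.** The charge of a phase is at most a function $C$ of its excursions, with $\mathbb E C=O(\Phi(1+H\eta(s)))$.

*Proof.* We have $Z\le\Sigma=|e_1|+\dots+|e_R|$. So from visit $R$ on, all requests of age less than $Z$ lie within the phase. The advice and the search costs are therefore functions of the excursions. We count these costs for the whole phase, even if the round ends earlier. Training and scanning cost $O(\Phi)$.

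*The private cursor.* If $\Sigma\ge T$, it is never called during the round. Otherwise $Z=\Sigma$. The excursions between two consecutive resets then have total length at least $\Sigma$. In both cases the number of resets is at most
$$1+\sum_{\ell>R}\min(1,|e_\ell|/\Sigma).$$
By symmetry, each summand has expectation at most
$$2\,\mathbb E\frac{|e_\ell|}{\Sigma+|e_\ell|}=\frac2{R+1}.$$
The expected charge is $O(H+H\Phi/R)=O(\Phi)$.

*Coupling with independent pasts.* Fix a visit $\ell\ge(2R+2)N$. Consider this visit and the $2R$ training visits, and for each take the block of $N$ excursions preceding it. These $2R+1$ blocks are disjoint from each other and from $e_1,\dots,e_R$.

Extend each block to the left by infinitely many fresh independent excursions. This produces $2R+1$ independent samples from $\mu_s$, which are also independent of $Z$. Call it the *ideal experiment* when training and the search at visit $\ell$ use these pasts.

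The real and ideal experiments agree if every block has total length at least $\Sigma$. Split a block into $N/R$ groups of $R$ excursions. If the block is shorter than $\Sigma$, then $e_1,\dots,e_R$ form the strictly longest of $N/R+1$ independent, identically distributed groups. This has probability at most $R/N$. So the experiments disagree with probability at most $(2R+1)R/N\le3/H$.

We now check the three conditions in the ideal experiment, conditioned on $Z$.

*(A1).* In a fresh sample from $\mu_s$, the node $u_j$ is touched at an age less than $\min(L_j,Z)$ only if the deepest depth so touched exceeds all $R$ training values. By symmetry this has probability at most $1/(R+1)$. Hence $\mathbb E\,\mu_s(\mathrm{Bad})\le H/R$. By Markov's inequality, (A1) fails with probability at most $H^2/R\le1/H$.

*(A2).* Condition also on the depths. By Chebyshev's inequality, with probability at least $1-H^3/(4R)\ge1-1/H$ we have
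$$|c_j/R-f_j|\le1/H\quad\text{for all }j.$$
Suppose this holds. If $q<r$ are consecutive in $Q$, then $c_{q+1},\dots,c_r$ have equal bit length. So for $q<j\le r$ we have $c_r\le2c_j$, and hence $f_r\le2f_j+3/H$.

The counts $c_r$ with $r\in Q\setminus\{0,k\}$ have distinct bit lengths, all smaller than that of $R$. They therefore sum to at most $2R$. It follows that $\sum_{r\in Q}f_r\le4+(k+1)/H\le5$.

*(A3).* Fix $j$, and let $v$ be the highest node on the path that is not $j$-warm for $s$. If the parent of $u_j$ is not $j$-warm, it lies at or below $v$. Then one of the first $R$ samples touched $v$ at an age less than $L_j$, which has probability at most $R\theta$. So (A3) fails with probability at most $HR\theta=1/H$.

*The searches.* In the ideal experiment the last sample is independent of the advice, so Lemma 8 applies when (A1)–(A3) hold. A failure of the coupling or of one of the conditions has probability $O(1/H)$ and costs $O(H)$. The search at visit $\ell$ thus has expected charge $O(1+H\eta(s))$. Sum over $\ell$. $\square$

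### Completing the proof

By the strong Markov property, the excursions of the $p$-th phase of $s$ are independent of the event that this phase starts within the round. By (1), the expected number of phases of $s$ that start within the round is at most $1+2T\pi(s)/\Phi$.

Using $\eta\le1$ and Lemmas 7 and 10, the expected total charge is
$$\sum_s\Big(1+\frac{2T\pi(s)}\Phi\Big)\,O\big(\Phi(1+H\eta(s))\big)=O(n\Phi H+T)=O(T).$$
By Lemma 9, warm resets cost $O(nH+TH^{19}\lambda)$ in expectation. Averaged over $K$, this is $O(T)$.

Together with Lemma 4, a round takes $O(T)$ expected time, whatever its start state and initial set. The first $m$ steps meet at most $1+m/T$ rounds, which proves the expected bound.

For the tail bound, add one rule: if the work in a round exceeds $TH$, finish the round with a balanced search tree. This changes the expected cost by at most a constant factor, and every round now costs at most $cTH$ for a constant $c$.

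Let $\xi_i\in[0,1]$ be the cost of round $i$ divided by $cTH$. Given all earlier rounds, $\mathbb E\xi_i\le c'/H$ for a constant $c'$. Hence $\mathbb E2^{\xi_i}\le1+c'/H\le2^{2c'/H}$, and
$$2^{\sum_{i\le p}(\xi_i-2c'/H)}$$
is a nonnegative supermartingale in $p$. By Ville's inequality, with probability at least $1-n^{-a}$ it never exceeds $n^a$. In that case the first $p$ rounds cost $O(pT+aTH^2)$ for every $p$. This proves Theorem 1. $\blacksquare$

## 5. Proof of Theorem 2

A walk on a path is a walk on a cycle that avoids one edge. So let the graph be the cycle $\mathbb Z_n$, and call its nodes *positions*. We use the rounds, trie, buckets and shared cursors of Section 2. Only the computation of $D$ changes.

Suppose the walk arrives at $p$ from $p+1$; the other direction is symmetric. The *current excursion* is the part of the round strictly between the previous visit to $p$ and now. If there was no previous visit, it is the whole round so far.

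The current excursion lies in the path $p+1,\dots,p+n-1$ and ends at $p+1$. So for some $1\le r\le n-1$:

> $(*)$ It visits exactly $p+1,\dots,p+r$, and it lasts at least $r$ steps. After its last visit to $p+i$, it visits exactly $p+1,\dots,p+i-1$.

**Computing $r$.** For each position $p$ and neighbor $q$, keep a counter $c[p,q]$, initially $0$. After each visit to $p$, it equals the number of distinct positions visited since the last visit to $q$, or since the start of the round if there was none. At time $0$, set both counters of the start position to $1$.

On arriving at $p$ from $q$, we have $r=c[q,p]$. With $q'$ the other neighbor of $p$, set
$$c[p,q]=1,\qquad c[p,q']=\min\big(n-1,\ \max(c[p,q'],\,r+1)\big).$$
If $r<n-1$, the excursion avoided $q'$. The set to be counted is then the union of two arcs that start at $p$ and extend in the same direction. If $r=n-1$, the walk has visited all other positions since it last left $q'$. So the invariant is maintained in constant time.

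**Stored values.** Each position $p$ stores $\mathrm{prev}[p]$. This is the value of $D$ for the key $x_p$ just after the previous request at $p$ was executed, or at the start of the round. After a sampled update we recompute it by scanning, at expected cost $O(\varepsilon H)$ per step. At time $0$ it gives $D$ directly.

For each direction and each $j$ with $L_j\le n-1$, position $p$ also stores two depths on the path to $x_p$. For the positive direction they are defined as follows.

- $g_j$ is the largest $d$ such that the request at one of $p+1,\dots,p+\min(L_{j+1},n-1)$ touches $v_d$. It is $-1$ if there is no such $d$.
- $a_j$ is the largest $d$ such that $v_d$ contains a key of $K$ whose first update in the list $p+1,\dots,p+L_j$ exists and is an insertion. It is $0$ if there is no such $d$.

These values take $O(1)$ words per position. To compute them for one $j$ and one direction, slide the window around the cycle. Keep a queue of the updates in the window for each key, and a count of qualifying keys in each trie node. Each shift affects at most two keys and costs $O(H)$.

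Building a round therefore takes $O(nH^2)$ time and $O(n)$ space. Each rebuild after the first is charged to the preceding $T$ steps.

**The search.** Choose $j$ with $L_j\le r<L_{j+1}$. The candidates are $\mathrm{prev}[p]$, $a_j$ and, if $g_j\ge0$, the value of the shared cursor $(v_{g_j},L_j)$. Return the largest candidate $d$ with $Y\cap v_d\ne\emptyset$.

**Correctness.** It suffices to show that $D$ is a candidate.

If $D>g_j$, the current excursion touched neither $v_D$ nor $v_{D+1}$. Hence $\mathrm{prev}[p]=D$.

Otherwise $v_D$ is an ancestor of $v_{g_j}$. Take a key $z\in Y\cap v_D$. If its age is at least $L_j$, the cursor returns $D$ by Lemma 5.

If its age is less than $L_j\le r$, then $z$ was last inserted during the current excursion, at some position $p+i$ with $i<L_j$. The walk then passed through $p+i-1,\dots,p+1$ without updating $z$. So $z$ qualifies in the definition of $a_j$, and $a_j\ge D$. Conversely, by $(*)$ and $r\ge L_j$, every qualifying key is currently in $Y$. Hence $a_j\le D$, and so $a_j=D$.

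**Time.** It remains to bound the cursor resets. Fix the walk, consider the first $m\le T$ steps of a round, and fix $j$.

Cut time into blocks of $L_j$ steps. Cursors of period $L_j$ are called only at times at least $L_j$, so at most $m/L_j$ blocks matter. Each such cursor is reset at most once per block.

Within one block, the base node of every cursor of period $L_j$ that is called is touched by a request within distance $L_j+L_{j+1}$ of the block's first position. This is a set of at most $5L_{j+1}$ requests, and it does not depend on $K$. So the block has at most $5\varepsilon(H+1)L_{j+1}$ such resets in expectation.

Each reset costs $O(H)$. Summing over blocks and over $j$, the expected cost is $O(m\,\varepsilon H^3M)=O(m)$. With Lemma 4, this proves Theorem 2. $\blacksquare$

## 6. Proof of Corollary 3

Chan, Har-Peled and Jones [4] prove the following for any fixed dimension and fixed $\delta>0$. There are $O(1)$ linear orders on the unit cube such that, for any two points $p,q$, one of the orders places between them only points within distance $\delta\|p-q\|$ of $p$ or of $q$. As in their model, we assume that comparing points in these orders and comparing distances take constant time.

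Scale the labels into the cube and sort them in each order and its reverse. Run one copy of our structure for each of the resulting rankings. For a query $q$, return the nearest of the points reported by the copies.

If $q\in X$, every copy reports $q$. Otherwise let $p$ be a nearest neighbor of $q$ in $X$. Take the order guaranteed for $p$ and $q$, directed so that $q$ precedes $p$. The successor $z$ of $q$ either equals $p$ or lies between $q$ and $p$.

Since $p$ is nearest and $\delta<1$, the point $z$ is not within $\delta\|p-q\|$ of $q$. So it is within that distance of $p$, and $\|z-q\|\le(1+\delta)\|p-q\|$. $\blacksquare$
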